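# Synchronization from almost every initial state in an ensemble of neurons interacting through inhibitory chemical synapses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the global dynamics of $N$ integrate-and-fire (IF) neurons coupled all-to-all through inhibitory synapses with strength $g$, decay time $\tau_1$, and nonzero rise time. Floquet analysis shows that in-phase synchronization of this network withstands small perturbations. We determine when it is reached from almost every initial state. The answer is given by the sign of one explicit number $\Lambda$, the slope of the periodic postsynaptic potential at half the firing period. For $\Lambda>0$ we prove that almost every initial state synchronizes, whatever the number of neurons. For $\Lambda<0$ we prove that an open set of initial states splits into two clusters, in every network of even or sufficiently large size. The proofs require $|g|/\tau_1$ to lie below a bound that is independent of $N$. They therefore cover weak inhibition, and also inhibition of any strength with sufficiently slow synapses. The main tool is a weighted volume that the dynamics expands until the neurons are close to synchrony.

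## 1 Introduction

Networks of inhibitory interneurons are thought to generate gamma oscillations by synchronizing their spikes [1]. The time course of the synapse is essential to this mechanism. Van Vreeswijk *et al.* showed that two IF neurons with noninstantaneous inhibition have a stable in-phase state, and that their anti-phase state changes stability at a pitchfork bifurcation as the synapse slows down [2].

For larger networks the main tool has been linear stability analysis [3,4]. Yoshioka separated the stability of a cluster state into that of the mean state and those of the individual clusters [5]. Evaluating the Floquet multipliers, he found that in-phase synchronization of IF neurons is stable only with inhibition, and that the pitchfork bifurcation persists for two clusters. Later work treated general velocity fields and pulse shapes [6] and clusters in networks with other symmetries [7].

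Linear stability does not tell us whether a network will actually synchronize. Other cluster states may compete with the in-phase state [8]. Even proving all of them unstable would not suffice, since globally coupled oscillators can have quasiperiodic [8] or heteroclinic [9] attractors. The closest study of this question is by Chen *et al.*, who reduced the weakly coupled IF network to a flow and determined its attractors numerically in small networks [10].

Global results are available for other models. Mirollo and Strogatz proved almost sure synchronization for instantaneous excitatory pulses [11], and Ref. [12] treats a class of instantaneous inhibitory pulses. For phase oscillators, Mallada and Tang [13] and Polyanskiy *et al.* [14] obtain global synchronization from a gradient structure. IF neurons lack this structure even at weak coupling, because their interaction function is not odd [15]. Kudeyt *et al.* certify synchronization of a given phase network by computing a Lyapunov density [16]. We know of no earlier proof for arbitrarily many IF neurons with synaptic rise and decay.

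In the present paper we give such a proof for the network of Ref. [5], with a sharp condition on the synapse. We show that, for small $|g|/\tau_1$, the pitchfork bifurcation of two clusters is the exact boundary of almost sure synchronization for networks of all sizes. We work with the spiking network itself and control every error uniformly in $N$.

The proof follows Rantzer's principle that an expanding volume forces convergence of almost all orbits [17]. Our volume is singular where two consecutive spikes coincide. Related densities occur in replicator dynamics [18] and in sinusoidally coupled oscillators [19,20]. An integration by parts over the gaps between phases, similar to the one in Sec. 3.6, is applied to stationary states in Ref. [14].

Section 2 defines the network and states the result. Section 3 derives the return map and the expansion of the volume. Section 4 completes the proof and describes the phase diagram, and Sec. 5 discusses what remains open. Two auxiliary arguments are given in the appendices.

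## 2 Networks of IF neurons with inhibitory chemical synapses

The membrane potentials obey

$$\dot v_i=-v_i+a+I,\qquad a>1,\quad i=1,\dots,N. \tag{1}$$

When $v_i$ reaches 1, neuron $i$ fires and $v_i$ is reset to 0. We denote its spike times by $t_i(k)$. A spike of neuron $j$ adds $gr_jS[t-t_j(k)]$ to the current $I$, where $g<0$, $r_j>0$, $\sum_jr_j=1$, and

$$S(t)=\frac{e^{-t/\tau_1}-e^{-t/\tau_2}}{\tau_1-\tau_2}\quad(t\ge0),\qquad S(t)=0\quad(t<0).$$

We fix the ratio $\rho=\tau_2/\tau_1\in(0,1]$, with $\rho=1$ meaning the alpha function, and put $\alpha=1/\tau_1$, $\beta=1/\tau_2$. Up to a shift of the potential, the homogeneous network of Ref. [5] has $a=2$, $\rho=0.1$, and $r_j=1/N$.

Equivalently, the vector $\mathbf w=(I,K)^{\rm T}$ with $K=I+\tau_2\dot I$ obeys

$$\dot{\mathbf w}=\alpha A\mathbf w,\qquad A=\begin{pmatrix}-1/\rho&1/\rho\\0&-1\end{pmatrix}, \tag{2}$$

and jumps by $\alpha gr_j\mathbf e_2$ when neuron $j$ fires. Here $\mathbf e_1,\mathbf e_2$ are the unit vectors. The state space is $(-\infty,1)^N\times\mathbb R^2$, and "almost every" refers to Lebesgue measure on it.

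### 2.1 Period and interaction function

Under a constant current $I$ the firing period is $\ell(I)=\log[(a+I)/(a+I-1)]$, with $\ell=\infty$ for $I\le1-a$. The rate $1/\ell$ is continuous and nondecreasing. Hence

$$I_0=g/T,\qquad T=\ell(I_0) \tag{3}$$

has a unique solution, and $T$ is finite and continuous in $g\le0$. We define

$$c=\frac1{e^T-1},\qquad u=c+1=a+I_0,\qquad b=\frac1{cu},\qquad \eta=|g|\alpha\beta .$$

Let $s=S/(\alpha\beta)$, and let $\varepsilon(t)=\int_0^te^{\xi-t}s(\xi)\,d\xi$ be the corresponding postsynaptic potential. The interaction function is

$$E(t)=\sum_{k\ge0}[\varepsilon(t+kT)-\varepsilon(kT)]=[1,\alpha,\beta]\,\frac{e^{-\gamma t}-1}{1-e^{-\gamma T}},\qquad 0\le t\le T, \tag{4}$$

where $[1,\alpha,\beta]$ denotes the second divided difference in $\gamma$. The last expression is smooth in all its arguments, including at $\alpha=\beta=0$. We extend $E$ periodically. Then $E'$ is Lipschitz, and $E'(0)<0$ (Appendix B). The decisive quantity is

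$$\Lambda=E'(T/2)=-[1,\alpha,\beta]\,\frac{\gamma}{2\sinh(\gamma T/2)} . \tag{5}$$

### 2.2 Condition for global synchronization

**Theorem.** *Fix $a>1$, $\rho\in(0,1]$, $M>0$, and $\Lambda_0>0$. There is $\mu>0$, independent of $N$ and of the weights $r_j$, such that the following statements hold whenever*

$$-M\le g<0,\qquad \tau_1\ge 1/M,\qquad |g|/\tau_1\le\mu .$$

*(A) If $\Lambda\ge\Lambda_0$, almost every initial state converges to the periodic one-cluster state. With $T^*$ the period of that state and the spikes suitably numbered, there is $t^*$ such that $t_i(k)-t^*-kT^*\to0$ exponentially for every $i$.*

*(B) Let $\Lambda\le-\Lambda_0$, and suppose that the neurons can be divided into two groups whose total weights differ by at most $\mu$. Then, for a nonempty open set of initial states, each group synchronizes internally and the two groups remain near anti-phase forever.*

For $r_j=1/N$, statement (B) applies to every even $N$ and every $N\ge\max(2,1/\mu)$.

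## 3 Analysis

If the theorem were false, there would be a sequence of counterexamples with $\mu\to0$, along which we may assume that $g$ and $\alpha$ converge. It therefore suffices to prove (A) and (B) for all late members of a convergent sequence of parameters with $|g|\alpha\to0$.

The symbols $O(\cdot)$ and $o(\cdot)$ refer to this sequence. These symbols, and the positive constants $C,C_i,c_i$, are uniform in $N$, in the weights, and in the state. Note that $\eta=o(\alpha)$, and that either $g\to0$ or $\alpha\to0$.

### 3.1 Poincaré section

In Appendix A we show that every solution satisfies

$$\limsup_{t\to\infty}\,|\mathbf w(t)-(I_0,I_0)^{\rm T}|=o(1). \tag{6}$$

At late times, therefore, $\dot v_i\ge c-o(1)>0$ and all potentials lie in $[0,1)$. We observe the network just after one chosen neuron has fired. Unless two potentials coincide, we can label the neurons so that $1>v_1>\dots>v_N=0$. We define phases $\theta_i$ and gaps $h_i$ by

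$$v_i=u-ce^{\theta_i},\qquad 0=\theta_0<\theta_1<\dots<\theta_N=T,\qquad h_i=\theta_i-\theta_{i-1}. \tag{7}$$

Thus $\theta_i$ is the time that neuron $i$ would need to fire under the current $I_0$. The vector $\theta=(\theta_1,\dots,\theta_{N-1})$ ranges over an open simplex $\mathcal S$.

We measure the synaptic state from the value that past spikes at the times $\theta_j-kT$, $k\ge1$, would have produced:

$$\mathbf w=g\sum_jr_je^{-\alpha\theta_jA}\mathbf q+\mathbf y,\qquad \mathbf q=\alpha\sum_{k\ge1}e^{\alpha kTA}\mathbf e_2=\frac1T(1,1)^{\rm T}+O(\alpha). \tag{8}$$

Then $(\theta,\mathbf y)$ are smooth coordinates on the section. By Eq. (6), $\mathbf y=o(1)$ at all late visits.

The initial states whose orbits meet a given null set of the section form a null set. To see this, fix the list of neurons that fire before the arrival. Integrating backward expresses the initial state as a smooth function of the arrival point, the arrival time, and the intermediate spike times. Each spike time is determined in turn by an equation $v_i=0$. This equation is nondegenerate, because firing requires $a+I-1\ge0$, so that $\dot v_i=a+I\ge1$ after the reset. By the implicit function theorem, the initial state is given by one of countably many smooth functions of the arrival point and time. Such functions map null sets to null sets. In particular, we may disregard coinciding potentials.

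### 3.2 Return map for the phases

Start on the section at $t=0$ with $\nu=\eta+|\mathbf y|=o(1)$, and let $t_j$ be the next spike time of neuron $j$. Until some neuron fires twice,

$$I(t)-I_0=z(t)-\eta\sum_jr_j\left[P(t-\theta_j)+s(t-t_j)\right], \tag{9}$$

where

$$z(t)=[e^{\alpha tA}\mathbf y]_1,\qquad P(t)=-[\alpha,\beta]\left(\frac{e^{-\gamma t}}{e^{\gamma T}-1}-\frac1{\gamma T}\right).$$

The singularity at $\gamma=0$ is removable, so $P$ and its derivatives stay bounded on bounded intervals. The right-hand side of Eq. (9) and its time derivative are thus $O(\nu)$ on $[0,2T]$. Consequently the neurons fire once each, in the order $1,\dots,N$, and the orbit returns to the section at $t_N=T+O(\nu)$. Hats will denote values at this return.

The contribution of Eq. (9) to the potentials is

$$U(t)=Z(t)-\eta\sum_jr_jH(t,\theta_j,t_j), \tag{10}$$

with

$$Z(t)=\int_0^te^{\xi-t}z(\xi)\,d\xi,\qquad H(t,\theta,t')=\int_0^te^{\xi-t}P(\xi-\theta)\,d\xi+\varepsilon(t-t').$$

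The function $H$ has Lipschitz first derivatives and is smooth on either side of $t=t'$.

Consider a test neuron with initial phase $x\in[0,T]$. Its potential is $u-ce^{x-t}+U(t)$ until it fires at

$$t(x)=x-\log[1+V(x)/c],\qquad V(x)=U(t(x)). \tag{11}$$

The reset then subtracts $e^{t(x)-t}$. Evaluating the potential at $t_N=t(T)$, we obtain its new phase $\Phi(x)$ exactly:

$$e^{\Phi(x)}=e^x\left(1+\frac{V(T)}c\right)\frac{1+V(x)/u}{1+V(x)/c}-\frac{V(T)}c . \tag{12}$$

We have $\Phi(0)=0$, $\Phi(T)=T$, $t_j=t(\theta_j)$, and $\hat\theta_j=\Phi(\theta_j)$. All threshold crossings are transversal, so $\Phi$ is $C^1$ jointly in $x$, $\theta$, and $\mathbf y$.

We compare $V$ with

$$V_0(x)=Z(x)-\eta\sum_jr_jH(x,\theta_j,\theta_j).$$

Since $U,U',U''=O(\nu)$, Eq. (11) gives $t(x)-x=O(\nu)$ in $C^2$ on each gap $(\theta_{i-1},\theta_i)$. There $t(x)-t_j$ and $x-\theta_j$ have the same sign, so $V$ and $V_0$ involve the same smooth branches of $H$. Hence

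$$V=V_0+O(\nu^2)\quad\text{in $C^2$ on each gap.} \tag{13}$$

Next we vary the state by $(\delta\theta,\delta\mathbf y)$ at fixed $x$. Put

$$\|\delta\theta\|=\sum_{j<N}r_j|\delta\theta_j|,\qquad \omega=\eta\|\delta\theta\|+|\delta\mathbf y|.$$

Equation (11) gives $\delta t(x)=O(\sup|\delta V|)$ and $\delta t_j=\delta\theta_j+O(\nu|\delta\theta_j|+\sup|\delta V|)$. Differentiating Eq. (10) then yields $\delta V=\delta V_0+O(\nu\omega+\nu\sup|\delta V|)$. Since $\delta V_0=O(\omega)$,

$$\delta V=\delta V_0+O(\nu\omega). \tag{14}$$

By Eq. (12), $\Phi(x)-x$ is the sum of the linear term

$$\mathcal LV(x)=-bV(x)+(1-e^{-x})V(T)/c$$

and a smooth function of $x,V(x),V(T)$ that is of second order in $V$. Define

$$\Omega(x)=\sum_jr_jE(x-\theta_j).$$

The function $V_0-Z$ is the response to a periodic current, so it equals $-\eta[\Omega(x)-\Omega(0)]$ plus a multiple of $1-e^{-x}$. Moreover, $Z=y_1(1-e^{-x})+O(\alpha|\mathbf y|)$ in $C^2$. The operator $\mathcal L$ annihilates $1-e^{-x}$, which expresses the fact that a constant current does not change the phases. Equations (13) and (14) therefore give

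$$\Phi(x)=x+\eta b[\Omega(x)-\Omega(0)]+O(\alpha|\mathbf y|+\nu^2)\quad\text{in $C^2$ on each gap,} \tag{15}$$

$$\delta\Phi(x)=\eta b\sum_{j<N}r_j\left[E'(-\theta_j)-E'(x-\theta_j)\right]\delta\theta_j+O(\alpha|\delta\mathbf y|+\nu\omega). \tag{16}$$

### 3.3 Return map for the synaptic variables

Put $D_j=t_N-T+\hat\theta_j-\theta_j$ and $\tilde D_j=t_N-T+\hat\theta_j-t_j$. Equations (2) and (8), together with $\mathbf q=e^{\alpha TA}(\mathbf q+\alpha\mathbf e_2)$, give

$$\hat{\mathbf y}=e^{\alpha t_NA}\mathbf y+g\sum_jr_j\,e^{\alpha(T-\hat\theta_j)A}\left[(e^{\alpha D_jA}-1)\mathbf q+\alpha(e^{\alpha\tilde D_jA}-1)\mathbf e_2\right]. \tag{17}$$

Because $A\mathbf q=-\mathbf e_2/T+O(\alpha)$, the vector multiplying $gr_j$ has the form

$$-\alpha D_j\mathbf e_2/T+\alpha^2\mathbf R(\hat\theta_j,D_j,\tilde D_j).$$

Here $\mathbf R$ has bounded first and second derivatives and vanishes at $D_j=\tilde D_j=0$. From Eqs. (11), (13), and (15),

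$$D_j=-by_1+O(\alpha|\mathbf y|+\eta+\nu^2),\qquad \tilde D_j=O(\nu).$$

Using $|g|\alpha=o(1)$, we obtain

$$\hat{\mathbf y}=B\mathbf y+o(\alpha)|\mathbf y|+O(\alpha|g|\eta),\qquad B=e^{\alpha TA}+\frac{\alpha gb}T\,\mathbf e_2\mathbf e_1^{\rm T}. \tag{18}$$

If $\alpha$ has a positive limit, then $g\to0$ and the limit of $B$ has spectral radius below one. If $\alpha\to0$, the limit of $(B-1)/\alpha$ has negative trace and positive determinant $(T^2+|g|b)/\rho$. In either case we can fix a Euclidean norm on $\mathbb R^2$ in which $|B|\le1-3c_0\alpha$. Hence $|\hat{\mathbf y}|\le(1-2c_0\alpha)|\mathbf y|+C\alpha|g|\eta$. For $C_0=C/c_0$, the convex region

$$\mathcal D=\mathcal S\times\{|\mathbf y|\le C_0|g|\eta\}$$

is therefore forward invariant, and almost every orbit enters it for some labeling of the neurons.

From now on we work in $\mathcal D$. There $\nu=O(\eta)$, and the error in Eq. (15) is $o(\eta)$.

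### 3.4 Elimination of the synaptic directions

The two synaptic directions contract much faster than the phases move. We must remove them before any expansion of volume can be seen.

Equations (11) and (14)–(16) give

$$\delta D_j=-b\,\delta y_1+O(\alpha|\delta\mathbf y|+\eta\|\delta\theta\|+\eta|\delta\theta_j|),\qquad \delta\tilde D_j=O(\omega+\eta|\delta\theta_j|).$$

We also have $\partial\mathbf R/\partial\hat\theta_j=O(\eta)$ and $\delta\hat\theta_j=\Phi'(\theta_j)\delta\theta_j+\delta\Phi(\theta_j)$. Differentiating Eq. (17), we find

$$\begin{aligned}|\delta\hat{\mathbf y}|&\le(1-2c_0\alpha)|\delta\mathbf y|+C\alpha|g|\eta\|\delta\theta\|,\\ \|\delta\hat\theta-\delta\theta\|&\le C\eta\|\delta\theta\|+C\alpha|\delta\mathbf y|.\end{aligned} \tag{19}$$

Since $\mathcal D$ is convex, these inequalities also hold for finite differences between two states. With $C_1=C/c_0$, consider the cone

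$$|\delta\mathbf y|\le C_1|g|\eta\|\delta\theta\|. \tag{20}$$

Inside it, $|\delta\hat{\mathbf y}|\le(1-c_0\alpha)C_1|g|\eta\|\delta\theta\|$ and $\|\delta\hat\theta\|\ge[1-O(\eta)]\|\delta\theta\|$. The cone is therefore invariant, because $\eta=o(\alpha)$.

Now take a slice of $\mathcal D$ on which $\mathbf y$ is constant. All its differences and tangent vectors lie in the cone. Hence the map from the initial phases to the phases after $k$ returns is a diffeomorphism onto its image. The image of the slice is a graph $\mathbf y(\theta)$ with $|\partial\mathbf y/\partial\theta_j|\le C_1|g|\eta r_j$. Along any of these graphs, Eq. (16) gives

$$\frac{\partial\hat\theta_i}{\partial\theta_j}=\Phi'(\theta_i)\delta_{ij}+\eta br_j\left[E'(-\theta_j)-E'(\theta_i-\theta_j)+o(1)\right],\qquad i,j<N. \tag{21}$$

### 3.5 Expansion rate of a weighted volume

For a real number $\kappa^2<4\pi^2$, to be fixed in Sec. 3.6, let

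$$\sigma(h)=\frac{2T}\kappa\sin\frac{\kappa h}{2T},\qquad \psi=\frac{\sigma'}{\sigma}.$$

The values $\kappa^2\le0$ are allowed and give a linear or hyperbolic function. In every case $\sigma(h)/h$ is smooth and positive on $[0,T]$. We equip $\mathcal S$ with the volume

$$d\mathrm{Vol}=\frac{d\theta_1\cdots d\theta_{N-1}}{\sigma(h_1)\cdots\sigma(h_N)} . \tag{22}$$

One return multiplies this volume by

$$\mathcal J=\det\frac{\partial\hat\theta}{\partial\theta}\ \prod_{i=1}^N\frac{\sigma(h_i)}{\sigma(\hat h_i)}.$$

Put $\lambda=\log\Phi'$. After the factors $\Phi'(\theta_i)$ are taken out of the rows, the matrix (21) becomes $1+X$ with $|X_{ij}|\le C\eta r_j$. Thus $|\mathrm{tr}\,X^n|\le(C\eta)^n$, and $\log\det(1+X)=\mathrm{tr}\,X+O(\eta^2)$ for every $N$. The trace is $\eta b[\Omega'(0)-E'(0)]+o(\eta)$, while $\lambda(0)$ and $\lambda(T)$ both equal $\eta b\Omega'(0)+o(\eta)$. Therefore

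$$\log\mathcal J=\sum_{i=1}^N\left[\frac{\lambda(\theta_{i-1})+\lambda(\theta_i)}2-\log\frac{\sigma(\hat h_i)}{\sigma(h_i)}\right]-\eta bE'(0)+o(\eta). \tag{23}$$

To keep the estimate uniform in $N$, we need the error in each summand to be proportional to $h_i$. By Eq. (15), $\lambda'=\eta b\Omega''+o(\eta)$ on the gap. Since $\hat h_i/h_i$ is the mean of $e^\lambda$ over the gap, its logarithm is the mean of $\lambda$ plus $O(\eta^2h_i^2)$. Equation (15) also gives

$$\log\frac{\sigma(\hat h_i)/\hat h_i}{\sigma(h_i)/h_i}=\eta b\left[\psi(h_i)-\frac1{h_i}\right][\Omega(\theta_i)-\Omega(\theta_{i-1})]+o(\eta)h_i .$$

The $i$th summand is therefore $\eta b\,\mathcal C[\Omega;\theta_{i-1},\theta_i]+o(\eta)h_i$, where

$$\mathcal C[f;x,y]=\frac{f'(x)+f'(y)}2-\psi(y-x)[f(y)-f(x)].$$

For a partition $\Pi$ given by $0=x_0<\dots<x_N=T$, define

$$\mathcal F(\Pi)=\sum_i\mathcal C[E;x_{i-1},x_i]-E'(0). \tag{24}$$

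Let $\Pi_j$ be the partition formed by the points $\theta_i-\theta_j$ modulo $T$. Its gaps are a cyclic permutation of the $h_i$. Since $\sum_ih_i=T$, we arrive at

$$\log\mathcal J=\eta b\sum_jr_j\mathcal F(\Pi_j)+o(\eta). \tag{25}$$

### 3.6 Positivity of the expansion rate

For the partition into two halves, $\mathcal F=\Lambda$. We now show that this single value controls all partitions. Precisely, if $\Lambda\ge\Lambda_0$, we can choose $\kappa$ so that for every $d>0$ there is $c(d)>0$ with

$$\mathcal F(\Pi)\ge c(d)\quad\text{whenever all gaps of $\Pi$ are at most }T-d. \tag{26}$$

In this subsection we rescale time so that $T=1$. The functional $\mathcal F$ is linear in $E$. Since $\psi(h)-1/h$ is bounded, $|\mathcal F|\le C\|E\|_{C^2[0,1]}$ for all partitions. It is therefore enough to prove Eq. (26) at the limit of the parameter sequence.

Put $W=-E'''-\kappa^2E'$ and $p=\sigma^2/2$, and define

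$$L(x)=\int_0^xp(\xi)W(\xi)\,d\xi,\qquad R(x)=\int_x^1p(1-\xi)W(\xi)\,d\xi . \tag{27}$$

In Appendix B we prove that $\Lambda>0$ implies the existence of $\kappa^2<4\pi^2$ and $m\in(0,1)$ such that

$$L\ge0\ \text{on }[0,m],\qquad L(m)>0,\qquad R\ge0\ \text{on }[m,1]. \tag{28}$$

We use this $\kappa$. On an interval $[x,y]$ consider

$$G_{xy}(\xi)=\frac{\sigma(\xi-x)\,\sigma(y-\xi)}{2\sigma(y-x)}=\frac1{2[\psi(\xi-x)+\psi(y-\xi)]}. \tag{29}$$

This function vanishes at both ends, with slopes $1/2$ and $-1/2$, and it satisfies $G_{xy}''+\kappa^2G_{xy}=-\psi(y-x)$. Integration by parts gives $\mathcal C[E;x,y]=-\int_x^yG_{xy}W\,d\xi$. We also have $\mathcal C[E;0,1]=E'(0)$. Hence

$$\mathcal F(\Pi)=\int_0^1\Gamma W\,d\xi,\qquad \Gamma=G_{01}-G_{xy}\ \text{ on each gap }[x,y]\text{ of }\Pi. \tag{30}$$

The addition formula $\psi(x)-\psi(\xi)=\sigma(\xi-x)/[\sigma(x)\sigma(\xi)]$ shows that $\psi$ is strictly decreasing and that

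$$\frac{G_{xy}(\xi)}{p(\xi)}=\frac{[\psi(x)-\psi(\xi)][\psi(\xi)-\psi(y)]}{\psi(x)-\psi(y)}\quad(x>0),\qquad \frac{G_{0y}(\xi)}{p(\xi)}=\psi(\xi)-\psi(y).$$

As functions of $\psi(\xi)$, the first expression has slope at most one and the second has slope one. The continuous function $\Gamma/p$ is therefore nonincreasing in $\xi$. It is constant on the first gap, and it is nonnegative because it vanishes at $\xi=1$. By reflection, $\Gamma(\xi)/p(1-\xi)$ is nonnegative and nondecreasing.

We split the integral (30) at $m$ and integrate by parts once more:

$$\mathcal F=\frac{\Gamma(m)L(m)}{p(m)}-\int_0^mL\,d\!\left[\frac{\Gamma(\xi)}{p(\xi)}\right]+\frac{\Gamma(m)R(m)}{p(1-m)}+\int_m^1R\,d\!\left[\frac{\Gamma(\xi)}{p(1-\xi)}\right].$$

By Eq. (28), all four contributions are nonnegative, so $\mathcal F\ge\Gamma(m)L(m)/p(m)$. Finally, let $[x,y]$ be a gap containing $m$. If $y-x\le1-d$, then $x\ge d/2$ or $y\le1-d/2$. The last form in Eq. (29) then shows that $G_{xy}(m)$ lies below $G_{01}(m)$ by a positive amount that does not depend on the partition. This proves Eq. (26).

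## 4 Global synchronization in networks of IF neurons

### 4.1 One-cluster state ($\Lambda>0$)

Since $E'(0)<0$, we can fix $d>0$ such that $E'(x)\le-c_1$ for $|x|\le d$. We call a state of $\mathcal D$ *captured* if one of its gaps exceeds $T-d$.

We first show that captured states synchronize. In such a state, all phases and all other gaps lie, modulo $T$, in an arc shorter than $d$. Hence $\Omega'\le-c_1$ on the other gaps. By Eq. (15), each of them is multiplied by at most $1-\eta bc_1/2$ at every return. Thus $\theta$ converges exponentially to a vertex of $\mathcal S$, where all neurons fire together.

The return map and the return time are Lipschitz on $\mathcal D$, so they extend to this vertex. There the map $\mathbf y\mapsto\hat{\mathbf y}$ is a contraction by Eq. (19). Consequently $\mathbf y$ and the return time also converge exponentially. The limit is the periodic solution of a single self-coupled neuron, which is unique by the same contraction for $N=1$. Summing the return times gives $t_i(k)-t^*-kT^*\to0$ exponentially.

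It remains to show that almost every state is eventually captured. As long as an orbit is not captured, Eqs. (25) and (26) give

$$\log\mathcal J\ge c_2\eta .$$

Fix a slice of constant $\mathbf y$ and a number $n>0$. Let $\mathcal B_{k,n}$ be the set of initial phases with all gaps at least $Te^{-n}$ that are not captured within $k$ returns. By Sec. 3.4, the $k$-fold phase map is one-to-one on this set. Its image thus has volume at least $e^{c_2\eta k}\,\mathrm{Vol}(\mathcal B_{k,n})$.

On the other hand, $\Phi'=1+O(\eta)$, so all gaps in the image are at least $Te^{-n-C\eta k}$. One gap is at least $T/N$. Integrating $C\,dh/h$ over each of the others bounds the volume of the image by $[C(1+n+\eta k)]^N$. Therefore

$$\mathrm{Vol}(\mathcal B_{k,n})\le[C(1+n+\eta k)]^N\,e^{-c_2\eta k}. \tag{31}$$

The right-hand side tends to zero as $k\to\infty$, for every $N$. Taking the union over integers $n$, we see that the phases that are never captured form a null set in each slice. By Fubini's theorem they form a null set in $\mathcal D$. Sections 3.1 and 3.3 extend this conclusion to the whole state space, which proves (A).

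### 4.2 Two-cluster state ($\Lambda<0$)

Let neurons $1,\dots,N_1$ form the first group. The weights of the two groups are $1/2+o(1)$. Consider the states of $\mathcal D$ with

$$|\theta_1-T/2|<d,\qquad \sum_{i\ne1,\,N_1+1}h_i<d^2. \tag{32}$$

Now $E'$ is negative near both $0$ and $T/2$. For small fixed $d$, the function $\Omega'$ is therefore below a negative constant on every gap in the sum. These gaps shrink geometrically by Eq. (15).

Taylor expansion gives

$$\Omega(\theta_1)-\Omega(0)=\tfrac12[E(\theta_1)-E(T-\theta_1)]+O(d^2)+o(1)=\Lambda(\theta_1-T/2)+O(d^2)+o(1).$$

It follows that

$$|\hat\theta_1-T/2|\le(1-\eta b\Lambda_0)d+O(\eta d^2)+o(\eta)<d$$

if $d$ is small enough. The set (32) is thus invariant, and in it the two groups synchronize separately. The flow through its interior sweeps out an open set of states. This proves (B).

### 4.3 The $\tau_1$–$g$ phase diagram

We first consider slow synapses. As $\tau_1\to\infty$, Eq. (5) gives

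$$\Lambda\to\frac1T-\frac1{2\sinh(T/2)}>0,$$

uniformly for $-M\le g\le0$. Hence, *for every $M$ there is $\tau^*$ such that almost every initial state synchronizes whenever $-M\le g<0$ and $\tau_1\ge\tau^*$, for all $N$.* In this regime inhibition may lower the firing rate by an arbitrarily large factor.

We next fix the synapse and evaluate $\Lambda$ at $g=0$, where $T=\log[a/(a-1)]$. Suppose that this value is nonzero. Then, *for sufficiently weak inhibition, networks of every size synchronize from almost every initial state if and only if $\Lambda>0$.* The locking condition for two equal clusters is $E(\theta)=E(T-\theta)$, and its root $T/2$ degenerates at $\Lambda=0$. The boundary is thus the pitchfork bifurcation of Refs. [2,5].

Both signs of $\Lambda$ occur. For fast synapses, Eq. (5) gives $\Lambda\sim-1/[2\alpha\beta\sinh(T/2)]<0$. In the other direction,

$$-\left(\frac{x}{\sinh x}\right)''=\frac{\sinh2x-x(1+\cosh^2x)}{\sinh^3x}.$$

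The power series of the numerator is $x^3/3$ followed by negative terms, and the numerator is positive at $x=3/2$. Thus $x/\sinh x$ is strictly concave on $[0,3/2]$, and $\Lambda>0$ whenever $T\le3\min(1,\tau_2)$. At weak inhibition this includes the neuron and synapse simulated in Ref. [5], for which $T=\log2$ and $\tau_2=0.35$.

Finally, the mean state of $Q$ clusters is itself a network of $Q$ neurons, weighted by the cluster sizes [5]. Since (A) allows arbitrary weights, it applies to this network too. Under the conditions of (A), therefore, no state with $Q\ge2$ distinct clusters satisfies the stability of mean state, whatever the sizes of the clusters.

## 5 Discussion

We have strengthened the local stability of the one-cluster state to convergence from almost every initial state, in a parameter region that does not shrink as the network grows. In that region no other cluster state, and no quasiperiodic, heteroclinic, or chaotic state, attracts a set of positive measure. The condition $\Lambda>0$ is sharp for small $|g|/\tau_1$. Two facts are responsible. The inequality (26) reduces every arrangement of spikes to the anti-phase arrangement. The gaps close at most exponentially fast, so the weighted volume available to unsynchronized orbits grows only polynomially in time.

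The bound $\mu$ was obtained by compactness, and we have not computed it. The theorem does not cover the borderline $\Lambda=0$ or inhibition that is both strong and fast, where the separation of time scales in Sec. 3.4 is lost. Whether the pitchfork bifurcation remains the global boundary there is open. We have also assumed identical IF neurons that all receive the same current. Since the functional (24) is defined for any interaction function, it offers a way to approach the same question for weakly coupled Hodgkin–Huxley neurons.

## Appendix A: Relaxation of the synaptic current

We prove Eq. (6). All jumps of $K$ are negative. Hence $I$ is bounded above, spikes cannot accumulate, and $\limsup I\le0$. Eventually $I\le1$, so all interspike intervals are at least $\ell(1)$. The upper limits of $|K|$ and $|I|$ are then at most

$$\frac{\alpha|g|}{1-e^{-\alpha\ell(1)}}=O(|g|),$$

and eventually $v_i\ge-C$. This settles the case $g\to0$.

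Now let $\alpha\to0$, and suppose that Eq. (6) fails. Along a subsequence we can choose solutions and times $t_0$ at which $|\mathbf w-(I_0,I_0)^{\rm T}|$ exceeds a fixed positive number. We take $t_0$ so late that the above bounds hold from $t_0-\alpha^{-2}$ onward.

In the slow time $\xi=\alpha(t-t_0)$, the increments of $\mathbf w$ are bounded by $C(|\Delta\xi|+\alpha)$. A further subsequence therefore converges locally uniformly to a bounded Lipschitz function on $\mathbb R$.

Consider a window of duration $D$, in the original time, on which $|I-I_1|\le\zeta$. By comparison with constant currents, every neuron fires at least $D/\ell(I_1-\zeta)-C(I_1,\zeta)$ and at most $D/\ell(I_1+\zeta)+1$ times. Since $1/\ell$ is continuous, the limiting firing rate is $1/\ell(I)$. The limit thus satisfies $K=I+\rho I'$ and

$$\rho I''+(1+\rho)I'+I-g/\ell(I)=0 .$$

The energy

$$\frac{\rho}{2}I'^2+\int_{I_0}^I\left[x-\frac g{\ell(x)}\right]dx$$

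is bounded and nonnegative, and its derivative is $-(1+\rho)I'^2$. Hence $I'$ is square integrable. Both $I'$ and $I''$ are uniformly continuous, so both tend to zero as $\xi\to-\infty$. The equation then gives $I\to I_0$, and the energy tends to zero at $-\infty$. Being nonincreasing, it vanishes identically. Thus $I=K=I_0$, which contradicts the choice of $t_0$.

## Appendix B: Choice of the weight

We prove $E'(0)<0$ and Eq. (28). After rescaling to $T=1$, the function $E$ is, up to a positive factor, given by Eq. (4) with rates $(\gamma_1,\gamma_2,\gamma_3)$ equal to the original $(T,\alpha T,\beta T)$. Either all three rates are positive, or $\gamma_1>0=\gamma_2=\gamma_3$.

**Shape of $E$.** Let $f$ be the analytic continuation of $E'$ from $[0,1]$ to $\mathbb R$. The function $f$, its derivatives, and $W$ are annihilated by $\prod_l(d/dx+\gamma_l)$. By Rolle's theorem, a nonzero solution of this equation has at most two real zeros, counted with multiplicity.

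Equation (4) gives $E(0)=E(1)=0$, $f(0)=f(1)$, and $f'(0)-f'(1)=1$. So $f$ changes sign in $(0,1)$, and $f(0)=0$ would produce three zeros. Hence $f(0)\ne0$ for all nonnegative rates. It equals $-1/12$ at zero rates, so $f(0)<0$ by continuity.

Consequently $f$ has two simple zeros $x_a<x_b$ in $(0,1)$, is positive exactly between them, and satisfies $f'(x_b)<0$. The hypothesis $\Lambda>0$ means that $x_a<1/2<x_b$.

Let $x_c\in(x_a,x_b)$ be a maximum point of $f$. If all rates are positive, $f$ and $f'$ vanish at $+\infty$. Then $f'$ has a zero beyond $x_b$, and $f''$ has both of its zeros beyond $x_c$. If two rates vanish, $f''$ is a single exponential. In either case

$$f''<0\quad\text{on }(-\infty,x_c]. \tag{33}$$

**The endpoint $\kappa=2\pi$.** Since $p=(1-\cos\kappa x)/\kappa^2$ satisfies $p''+\kappa^2p=1$, Eq. (27) integrates to

$$L=-p(x)E''+p'(x)E'-E,\qquad R=p(1-x)E''+p'(1-x)E'+E. \tag{34}$$

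We indicate $\kappa$ by a subscript. For $\kappa=2\pi$ we have $R_{2\pi}=-L_{2\pi}$, and Eq. (4) gives

$$-2\pi^2L_{2\pi}(\tfrac12)=E''(\tfrac12)+2\pi^2E(\tfrac12)=[\gamma_1,\gamma_2,\gamma_3]\,\chi(\gamma/2),\qquad \chi(y)=\frac{2y^2}{\sinh y}-\pi^2\tanh\frac y2 .$$

Writing $\mathrm{sh}=\sinh y$ and $\mathrm{ch}=\cosh y$, we have for $y>0$

$$\begin{aligned}\mathrm{sh}^3\,\chi''&=2(\mathrm{ch}^2+1)y^2-8\,\mathrm{sh}\,\mathrm{ch}\,y+4\,\mathrm{sh}^2+\pi^2(\mathrm{ch}-1)^2\\&\ge(\mathrm{ch}-1)^2\left[\pi^2-\frac{4(\mathrm{ch}+1)^2}{\mathrm{ch}^2+1}\right]\ge(\pi^2-8)(\mathrm{ch}-1)^2>0 .\end{aligned}$$

The first inequality follows by completing the square in $y$. Thus $\chi$ is strictly convex, its second divided difference is positive, and

$$L_{2\pi}(1/2)<0. \tag{35}$$

By Eq. (33), $W_{2\pi}>0$ on $[0,x_a]$, and $W_\kappa(x_a)>0$ for every $\kappa$. We take $m=x_b$ and distinguish two cases.

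**The case $f''(x_b)<0$.** The ratio $-f''/f$ tends to $+\infty$ at both ends of $(x_a,x_b)$. Let $\kappa^2$ be its minimum on this interval. By Eq. (35), $W_{2\pi}$ is negative somewhere in $(x_a,1/2)$, so $\kappa^2<4\pi^2$. The function $W_\kappa$ has a double zero at the minimum point, and hence no other zero. Therefore $W_\kappa\ge0$, and Eq. (28) follows.

**The case $f''(x_b)\ge0$.** The function $L_{2\pi}$ vanishes at 0 and 1, is positive at $x_a$, and is negative at $1/2$. If $L_{2\pi}(x_b)\ge0$, it would have four zeros in $[0,1]$, and $W_{2\pi}$ would have three. Hence $R_{2\pi}(x_b)=-L_{2\pi}(x_b)>0$.

On the other hand, $R_\kappa(x_b)=p(1-x_b)f'(x_b)+E(x_b)$ tends to $-\infty$ as $\kappa^2\to-\infty$. We can thus choose $\kappa^2<4\pi^2$ with $R_\kappa(x_b)=0$. Adding the two formulas (34) gives

$$L_\kappa(x_b)=-f'(x_b)[p(x_b)-p(1-x_b)]=-\tfrac12f'(x_b)\,\sigma(1)\,\sigma(2x_b-1)>0 .$$

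Since $W_\kappa(x_a)>0\ge W_\kappa(x_b)$, the function $W_\kappa$ has a zero in $(x_a,x_b]$. Since $R_\kappa(x_b)=R_\kappa(1)=0$, it has another in $(x_b,1)$. These zeros are simple and there are no others, so the signs of $W_\kappa$ are $+,-,+$.

On $[0,x_b]$, therefore, $L_\kappa$ rises from zero and can then decrease only to its positive value at $x_b$. On $[x_b,1]$, $R_\kappa$ rises from zero and then decreases to zero. This proves Eq. (28).

## References

[1] X.-J. Wang and G. Buzsáki, J. Neurosci. 16, 6402 (1996).

[2] C. van Vreeswijk, L. F. Abbott, and G. B. Ermentrout, J. Comput. Neurosci. 1, 313 (1994).

[3] W. Gerstner, J. L. van Hemmen, and J. D. Cowan, Neural Comput. 8, 1653 (1996).

[4] P. C. Bressloff and S. Coombes, Neural Comput. 12, 91 (2000).

[5] M. Yoshioka, Phys. Rev. E 71, 061914 (2005); arXiv:nlin/0504057.

[6] S. Olmi, A. Politi, and A. Torcini, Front. Comput. Neurosci. 8, 8 (2014).

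[7] R. Nicks, L. Chambon, and S. Coombes, Phys. Rev. E 97, 032213 (2018).

[8] C. van Vreeswijk, Phys. Rev. E 54, 5522 (1996).

[9] D. Hansel, G. Mato, and C. Meunier, Phys. Rev. E 48, 3470 (1993).

[10] B. Chen, J. R. Engelbrecht, and R. Mirollo, Phys. Rev. E 95, 022207 (2017).

[11] R. E. Mirollo and S. H. Strogatz, SIAM J. Appl. Math. 50, 1645 (1990).

[12] C. C. Canavier and R. A. Tikidji-Hamburyan, Phys. Rev. E 95, 032215 (2017).

[13] E. Mallada and A. Tang, J. Phys. A 46, 505101 (2013).

[14] Y. Polyanskiy, P. Rigollet, and A. Yao, arXiv:2507.22857 (2025).

[15] A. Politi and M. Rosenblum, Phys. Rev. E 91, 042916 (2015).

[16] M. Kudeyt *et al.*, "Certification of almost global phase synchronization of all-to-all coupled phase oscillators," Chaos Solitons Fractals (2023).

[17] A. Rantzer, Syst. Control Lett. 42, 161 (2001).

[18] J. Hofbauer and K. Sigmund, *Evolutionary Games and Population Dynamics* (Cambridge University Press, 1998).

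[19] S. Watanabe and S. H. Strogatz, Physica D 74, 197 (1994).

[20] K. Taga and H. Nakao, arXiv:2603.18809 (2026).
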